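\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Tensor}{\operatorname{T}}
\newcommand{\dual}{\operatorname{D}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\calg}[1]{\operatorname{C}(#1)}
\newcommand{\Qt}{\widetilde{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Admissible cuts of cyclically oriented quivers]{Admissible cuts of cyclically oriented quivers: a short proof of the Barot--Trepode theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

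\begin{abstract}
Let $C$ be a cluster-tilted algebra with a cyclically oriented quiver. Barot and Trepode proved that an algebra $A$ of global dimension at most two satisfies $\Tensor_A(\Ext^2_A(\dual A,A))\simeq C$ exactly when it is a quotient of $C$ by an admissible cut. We give an elementary proof, which uses neither cluster categories nor mutation. It rests on a count showing that the closed paths which meet an admissible cut exactly once are the chordless cycles, whichever cut is chosen.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $\dual=\Hom_k(-,k)$. Throughout, $A$, $B$ and $C$ denote basic finite-dimensional $k$-algebras. If $\gldim A\leq 2$, we write
$$
\calg{A}=\Tensor_A(\Ext^2_A(\dual A,A)).
$$
This tensor algebra is the endomorphism algebra of $A$ in Amiot's cluster category \cite{Amiot}. As in \cite{BT}, an algebra is \emph{cluster-tilted} if it is isomorphic to $\calg{B}$ for some $B$ with $\gldim B\leq 2$ which is derived equivalent to a hereditary algebra; see also \cite{ABS,BFPPT}. Such algebras are finite-dimensional.

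By a \emph{cycle} of a quiver $Q$ we mean a cycle of the underlying graph, without repeated vertices or arrows. It is \emph{oriented} if its arrows all point the same way round, and \emph{chordless} if no further arrow has both ends on it. The quiver is \emph{cyclically oriented} if it has no cycles of length one or two and all its chordless cycles are oriented, see \cite{BGZ}.

Paths are composed from right to left. A \emph{closed path} has positive length, may repeat vertices, and is considered up to rotation. A \emph{potential} is a linear combination of closed paths. For an arrow $\alpha$ and a closed path $\gamma$ we put $\partial_\alpha\gamma=\sum_{\gamma=u\alpha v}vu$, and we extend $\partial_\alpha$ linearly to potentials. The relations of the algebras which concern us have the following form, compare \cite[Proposition~1.1]{BT}.

\begin{proposition}
\label{prop:relations}
Let $C\simeq\calg{B}$ be finite-dimensional, where $\gldim B\leq 2$, and suppose that the quiver $Q$ of $C$ is cyclically oriented. Then
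$$
C\simeq kQ/\gen{\partial_\alpha W\mid\alpha\in Q_1},\qquad W=\sum_Z\lambda_Z Z,
$$
where $Z$ runs through the chordless cycles of $Q$ and all scalars $\lambda_Z$ are non-zero.
\end{proposition}

An \emph{admissible cut} of $Q$ is a set $\Sigma$ of arrows, each lying on an oriented cycle, which meets every oriented chordless cycle in exactly one arrow, see \cite{FP,BFPPT}. (The first requirement is used as part of the definition in \cite[Section~4]{BT}. Without it one could cut arrows from an acyclic quiver.) A \emph{quotient of $C$ by an admissible cut} is an algebra isomorphic to $C/\gen{\pi(\Sigma)}$, where $\Sigma$ is an admissible cut and $\pi\colon kQ\to C$ is any \emph{presentation}, that is, a surjective homomorphism with admissible kernel.

Our purpose is to give a short proof of the next result.

\begin{theorem}
\label{thm:main}
Let $C$ be an algebra with a cyclically oriented quiver. Suppose that $C$ is cluster-tilted or, more generally, that $C\simeq\calg{B}$ for some $B$ with $\gldim B\leq 2$. Then the following are equivalent for an algebra $A$ with $\gldim A\leq 2$.
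\begin{itemize}
\item[{\rm(a)}] $\calg{A}\simeq C$.
\item[{\rm(b)}] $A$ is a quotient of $C$ by an admissible cut.
\end{itemize}
\end{theorem}

For cluster-tilted $C$ this is the main theorem of Barot and Trepode \cite[Theorem~1.2]{BT}, who assume in addition that $\calg{A}$ is finite-dimensional. Both statements above are proved in Section~\ref{sec:main}. The hypothesis $\gldim A\leq 2$ does not follow from (b), as the next example shows, see \cite[Section~3]{HI}.

\begin{example}
Let $Q$ consist of two paths $\alpha_2\alpha_1$ and $\beta_2\beta_1$ from $x$ to $y$ and an arrow $\eta\colon y\to x$. The potential $\eta\alpha_2\alpha_1+\eta\beta_2\beta_1$ defines a cluster-tilted algebra of type $\mathbb{D}_4$. The cuts $\{\eta\}$, $\{\alpha_1,\beta_1\}$ and $\{\alpha_2,\beta_2\}$ give quotients of global dimension two. The cut $\{\alpha_1,\beta_2\}$ leaves a linear quiver bound by $\eta\alpha_2=0=\beta_1\eta$, and this algebra has global dimension three.
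\end{example}

The proof in \cite{BT} first determines the minimal relations of $C$. This requires a study of the cycles through a given arrow, a reduction by mutations to type $\mathbb{D}_4$, and results on cluster-tilted algebras from \cite{BMR,BMR2,BRS}. The isomorphism in (a) is then deduced from \cite[Corollary~2.4]{BIRS}, which depends on the Keller--Reiten recognition theorem for cluster categories. We need none of these steps. Beyond textbook material, we quote only two standard facts on the bimodule resolution of an algebra.

Several of our ingredients are known. The description of $\calg{A}$ by a potential is due to Keller \cite[Section~6]{Keller}; we include the short computation in Lemma~\ref{lem:keller}. Potentials as in Proposition~\ref{prop:relations} are the primitive potentials of \cite[Section~9]{DWZ}, which were studied on cyclically oriented quivers in \cite{TV}. Restriction to a chordless cycle is used in \cite{BT} and, for non-degenerate potentials, in \cite{GLS}. Closest to our method is the work of Herschend and Iyama \cite[Section~3]{HI}. They observe that a quiver with potential can be recovered from a cut, provided that the potential has degree one in the cut arrows, the resulting relations are minimal, and the quotient has global dimension at most two. What we add is that in our situation the first two conditions hold for every admissible cut, by the count in Lemma~\ref{lem:count}.

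\section{Preliminaries on the tensor algebra}
\label{sec:prel}

In this section $A=kQ_A/I$ is an algebra with $\gldim A\leq 2$, where $I$ is admissible, and $J$ is the ideal of $kQ_A$ generated by the arrows.

\begin{definition}
A \emph{system of minimal relations} is a set $R\subseteq\bigcup_{x,y}e_yIe_x$ whose classes form a basis of $I/(JI+IJ)$. Given $R$, let $\Qt_A$ be the quiver obtained from $Q_A$ by adding a \emph{new arrow} $\rho^*\colon y\to x$ for each $\rho\in R$ from $x$ to $y$, and put
$$
W_A=\sum_{\rho\in R}\rho^*\rho .
$$
\end{definition}

Each closed path occurring in $W_A$ contains exactly one new arrow, counted with multiplicity, and $\partial_{\rho^*}W_A=\rho$. Iterating the equality $I=\gen{R}+JI+IJ$ gives
\begin{equation}
\label{eq:closure}
I\subseteq\gen{R}+J^n\qquad\text{for all $n$.}
\end{equation}

\begin{lemma}[Keller]
\label{lem:keller}
We have $\calg{A}\simeq k\Qt_A/K$, where $K$ is generated by $I$ and all the derivatives $\partial_\alpha W_A$. If $\calg{A}$ is finite-dimensional, then $K$ is admissible, so that $\Qt_A$ is the quiver of $\calg{A}$.
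\end{lemma}

\begin{proof}
For an arrow, relation or trivial path $\xi$ from $x$ to $y$, let $A[\xi]A$ denote the projective bimodule $Ae_y\otimes_k e_xA$ with generator $[\xi]=e_y\otimes e_x$. We use the standard exact sequence of bimodules \cite[Section~1]{BK}
$$
0\longrightarrow I/I^2\xrightarrow{\ d\ }\bigoplus_{\alpha\in (Q_A)_1}A[\alpha]A\longrightarrow\bigoplus_{x\in (Q_A)_0}A[e_x]A\longrightarrow A\longrightarrow 0,
$$
where $d$ is induced by sending a path $\gamma$ to $\sum_{\gamma=u\alpha v}u[\alpha]v$. The projective dimension of the bimodule $A$ equals $\gldim A$ by \cite[1.5]{Happel}. Hence $I/I^2$ is projective. Its top is $I/(JI+IJ)$, so we may identify it with $\bigoplus_{\rho\in R}A[\rho]A$.

The sequence splits as a sequence of right modules, so $-\otimes_A\dual A$ turns it into a projective resolution of $\dual A$. Now apply $\Hom_A(-,A)$. We have
$$
\Hom_A(Ae_y\otimes_k e_x\dual A,\,A)\simeq Ae_x\otimes_k e_yA,
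$$
and under these isomorphisms the transpose of a map $[\rho]\mapsto u[\alpha]v$ sends the generator to $v[\rho^*]u$. Therefore $\Ext^2_A(\dual A,A)$ is the quotient of $M=\bigoplus_{\rho\in R}A[\rho^*]A$ by the subbimodule generated by the $\partial_\alpha W_A$ with $\alpha\in(Q_A)_1$. Since $\Tensor_A(M)=k\Qt_A/\gen{I}$ and the remaining derivatives lie in $I$, the first claim follows.

The generators of $K$ involve only paths of length at least two. A long path of $\Qt_A$ contains either a long path of $Q_A$ or many new arrows. In the first case it lies in $\gen{I}$. In the second it has high tensor degree, so it lies in $K$ if $\calg{A}$ is finite-dimensional.
\end{proof}

\begin{lemma}
\label{lem:new-arrows}
Suppose that $\calg{A}$ is finite-dimensional. Then every oriented chordless cycle of $\Qt_A$ occurs in $W_A$. The new arrows form an admissible cut, and the quotient of $k\Qt_A/K$ by this cut is $A$.
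\end{lemma}

\begin{proof}
Let $Z$ be an oriented chordless cycle, viewed as a full subquiver, and let $\varphi\colon k\Qt_A\to kZ$ be the surjection which kills the vertices outside $Z$. Since $kZ$ is infinite-dimensional, $\varphi(K)\neq 0$. If $\varphi$ killed all derivatives of $W_A$, it would kill $R$, hence $I$ by \eqref{eq:closure}, and hence $K$. So some $\partial_\alpha W_A$ involves a path $\gamma$ lying in $Z$.

Both ends of $\alpha$ are then on $Z$, so $\alpha$ belongs to $Z$. Thus the closed path $\alpha\gamma$ runs $m\geq 1$ times round $Z$. It occurs in $W_A$, so it contains exactly one new arrow. Consequently $m=1$, the cycle $Z$ occurs in $W_A$, and $Z$ contains exactly one new arrow.

Each new arrow lies on a closed path of $W_A$, hence on an oriented cycle. So the new arrows form an admissible cut. The ideal they generate contains $\partial_\alpha W_A$ for all $\alpha\in(Q_A)_1$, and therefore the quotient is $kQ_A/I=A$.
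\end{proof}

\section{Cuts of cyclically oriented quivers}
\label{sec:quivers}

In this section $Q$ is a cyclically oriented quiver and $\Sigma$ is an admissible cut of $Q$.

\begin{lemma}
\label{lem:count}
Every closed path of $Q$ contains an arrow of $\Sigma$. It contains exactly one, counted with multiplicity, if and only if it is a chordless cycle.
\end{lemma}

\begin{proof}
Let $Z$ be a cycle, not necessarily oriented, with a chosen direction of travel. Define
$$
w(Z)=\#\{\text{forward arrows of $Z$ in $\Sigma$}\}+\#\{\text{backward arrows of $Z$ not in $\Sigma$}\}.
$$
We claim that $w(Z)=1$ if $Z$ is a chordless cycle travelled forwards, and that $w(Z)\geq 2$ in all other cases. We use induction on the length $n\geq 3$ of $Z$.

If $Z$ is chordless, it is oriented and has exactly one arrow in $\Sigma$. So $w(Z)=1$ if it is travelled forwards, and $w(Z)=n-1\geq 2$ if it is travelled backwards.

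Otherwise a chord divides $Z$ into two shorter cycles $Z_1$ and $Z_2$, which inherit their directions from $Z$. They travel the chord in opposite directions, say backwards in $Z_1$. By induction $w(Z_1)\geq 2$ and $w(Z_2)\geq 1$. Whether or not the chord lies in $\Sigma$, it is counted in exactly one of these two numbers. Hence
$$
w(Z)=w(Z_1)+w(Z_2)-1\geq 2,
$$
which proves the claim.

For an oriented cycle travelled forwards, $w$ is the number of its arrows in $\Sigma$. This settles closed paths without repeated vertices. Any other closed path decomposes into at least two oriented cycles, and so meets $\Sigma$ at least twice.
\end{proof}

\begin{corollary}
\label{cor:parallel}
Each $\alpha\in\Sigma$ lies on a chordless cycle $\alpha\delta$, and every path with the same start and end as $\alpha$ contains an arrow of $\Sigma$.
\end{corollary}

\begin{proof}
A shortest cycle through $\alpha$ is chordless, hence oriented. Write it as $\alpha\delta$; then $\delta$ avoids $\Sigma$. If $\gamma$ has the same start and end as $\alpha$, the closed path $\gamma\delta$ meets $\Sigma$ by Lemma~\ref{lem:count}, and so $\gamma$ does.
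\end{proof}

\section{Algebras whose quiver is cyclically oriented}
\label{sec:main}

\subsection{The relations}

\begin{proof}[Proof of Proposition~\ref{prop:relations}]
We apply Section~\ref{sec:prel} to $B=kQ_B/I$ and identify $Q$ with $\Qt_B$. By Lemma~\ref{lem:new-arrows}, the new arrows form an admissible cut and every chordless cycle occurs in $W=W_B$. Each closed path in $W$ meets this cut exactly once, so it is a chordless cycle by Lemma~\ref{lem:count}. The same lemma shows that $Q_B$ has no closed paths. Hence $I=\gen{R}$ by \eqref{eq:closure}, and the ideal $K$ of Lemma~\ref{lem:keller} is generated by the derivatives of $W$ alone.
\end{proof}

\subsection{Change of presentation}

\begin{lemma}
\label{lem:presentation}
Let $Q$ be cyclically oriented and let $\pi,\pi'\colon kQ\to C$ be two presentations. Then $\pi$ and $\pi'$ yield the same quotients by admissible cuts.
\end{lemma}

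\begin{proof}
Complete sets of primitive orthogonal idempotents are conjugate up to order, and inner automorphisms preserve every ideal. So we may assume that $\pi'(e_x)=\pi(e_{\sigma x})$ for a permutation $\sigma$ of the vertices. As the numbers of arrows are read off from $\rad C/\rad^2C$, this permutation extends to an automorphism of $Q$, which permutes the admissible cuts. We may therefore assume that $\pi'(e_x)=\pi(e_x)$ for all $x$.

Let $\Sigma$ be an admissible cut. By Corollary~\ref{cor:parallel}, the ideal $\gen{\pi(\Sigma)}$ is generated by the spaces $\pi(e_y)C\pi(e_x)$, where $x\to y$ runs through $\Sigma$. The same holds for $\pi'$, so $\gen{\pi(\Sigma)}=\gen{\pi'(\Sigma)}$.
\end{proof}

\subsection{Quotients by admissible cuts}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
That (a) implies (b) is contained in Lemmas~\ref{lem:keller} and~\ref{lem:new-arrows}.

Assume (b). By Lemma~\ref{lem:presentation} we may compute the quotient in the presentation $C=kQ/\gen{\partial_\alpha W\mid\alpha\in Q_1}$ of Proposition~\ref{prop:relations}. Let $\Sigma$ be the cut, let $Q'$ be the quiver $Q$ without the arrows of $\Sigma$, and put $\rho_\alpha=\partial_\alpha W$. Each cycle of $W$ is chordless, so it meets $\Sigma$ exactly once. Hence $\rho_\alpha\in kQ'$ for $\alpha\in\Sigma$, and $\rho_\alpha\in\gen{\Sigma}$ for $\alpha\notin\Sigma$. It follows that
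\begin{equation}
\label{eq:cut}
W=\sum_{\alpha\in\Sigma}\alpha\rho_\alpha
\qquad\text{and}\qquad
A\simeq kQ'/I,\quad\text{where } I=\gen{\rho_\alpha\mid\alpha\in\Sigma}.
\end{equation}
The ideal $I$ is admissible, being the image in $kQ'$ of the admissible ideal defining $C$.

We claim that the $\rho_\alpha$ with $\alpha\in\Sigma$ form a system of minimal relations. They span $I/(JI+IJ)$, where $J$ is the arrow ideal of $kQ'$. To see that they are independent, fix $\alpha\in\Sigma$ and a chordless cycle $\alpha\delta$ as in Corollary~\ref{cor:parallel}. The path $\delta$ occurs in $\rho_\alpha$ with coefficient $\lambda_{\alpha\delta}\neq 0$. Suppose that $\delta$ occurs in $u\rho_\beta v$, where $\beta\in\Sigma$ and $u,v$ are paths. Then both ends of $\beta$ lie on the chordless cycle $\alpha\delta$, so $\beta$ is one of its arrows, and therefore $\beta=\alpha$. Since $\delta$ visits no vertex twice, $u$ and $v$ are trivial. Thus the coefficient of $\delta$ is a linear form which vanishes on $JI+IJ$ and on $\rho_\beta$ for all $\beta\in\Sigma\setminus\{\alpha\}$, but not on $\rho_\alpha$. This proves the claim.

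Use this system of minimal relations for $A$, and identify the new arrow $\rho_\alpha^*$ with $\alpha$. Then $\Qt_A=Q$, and $W_A=W$ by \eqref{eq:cut}. Since $\gldim A\leq 2$ and $I$ is generated by derivatives of $W$, Lemma~\ref{lem:keller} gives
\[
\calg{A}\simeq kQ/\gen{\partial_\alpha W\mid\alpha\in Q_1}=C.\qedhere
\]
\end{proof}

\end{document}
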